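# A short proof of the weighted exchange theorem for wheels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bérczi, Mátravölgyi and Schwarcz proved that any two partitions of a wheel with $r$ spokes into two spanning trees are joined by a sequence of at most $r$ symmetric exchanges that uses each edge at most twice and has weight at most the total edge weight. We give a short, self-contained proof of a stronger statement that does not mention weights: there are two sequences, each of length at most $r$, that *together* use each edge at most twice. The same method handles two arbitrary weight functions simultaneously on every wheel except $K_4$.

## 1. Introduction

Let $W$ be the wheel with hub $h$, rim vertices $v_0,\dots,v_{r-1}$ and edge set $E$, where $r\ge 3$. It has $r+1$ vertices and $2r$ edges. A *coloring* is an ordered partition $(R,B)$ of $E$ into two spanning trees, called red and blue. An *exchange* swaps the colors of a red edge and a blue edge so that the result is again a coloring; it *uses* these two edges. Given $w\colon E\to\mathbb R_{\ge0}$, an exchange using $e$ and $f$ has weight $w(e)+w(f)$. The weight of a sequence of exchanges is the sum of their weights.

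The following is the main theorem of Bérczi, Mátravölgyi and Schwarcz [3, Theorem 7].

**Theorem A.** *For any two colorings of $W$ and any $w\colon E\to\mathbb R_{\ge0}$, there is an exchange sequence from the first to the second that has length at most $r$, has weight at most $w(E)$, and uses each edge at most twice.*

### Previous work

Theorem A verifies, for wheels, a weighted form of Hamidoune's conjecture on the exchange distance of basis pairs. The weighted form is also proved in [3] for strongly base orderable matroids, split matroids and spikes. Exchanges in wheels were studied earlier by Andres, Hochstättler and Merkel [2]. For general graphic and regular matroids of rank $r$, the known length bounds are $r^2$ and $2r^2$, respectively [4]. For arbitrary matroids an exchange sequence need not exist, by a counterexample of Larson [6].

The only previous proof of Theorem A that I know is the one in [3]. It divides the spokes of the first coloring into monochromatic intervals and treats separately the cases of two, four, $4k+2\ge6$ and $4k\ge8$ intervals. The first two cases split further because of intervals of length one. Each of the last two needs its own family of inequalities.

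### What is new

We prove the following stronger theorem, without considering intervals at all.

**Theorem B.** *For any two colorings of $W$, there are two exchange sequences (possibly equal) from the first to the second, each of length at most $r$, that together use each edge at most twice.*

Theorem A follows at once: the weights of the two sequences sum to at most $2w(E)$, so we take the lighter one.

The proof arranges all $2r$ edges on one circle. Every half of this circle gives an exchange sequence, and opposite halves give sequences that together use each edge exactly twice. Rotating the half circle then controls the lengths. Sections 2–4 contain the whole proof and use no outside results.

One further paragraph, in Section 5, gives an extension.

**Theorem C.** *Let $r\ge4$ and $w_1,w_2\colon E\to\mathbb R_{\ge0}$. Any two colorings of $W$ are joined by an exchange sequence that uses each edge at most twice and has $w_j$-weight at most $w_j(E)$ for both $j=1,2$.*

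For colorings of opposite orientations, which is the difficult case, this was proved in [3, Lemma 6] under the assumption that one coloring has at least six intervals. It is false for $r=3$ [3, Section 6].

### Sources of the ideas

Lemmas 1 and 2 are elementary facts from [3], reproved here in a different notation. Averaging over two complementary midpoints appears in the proof for strongly base orderable matroids in [3], which follows Lasoń and Michałek [7]. Lemma 3 extends an observation on colorings with two long intervals [3, Lemma 5, Case 1.2] to midpoints that need not be colorings. Rotating a half circle is the standard argument for splitting a necklace with two kinds of beads; see [1, 5].

## 2. Colorings as unions of dominoes

Identify $E$ with the circle $\mathbb Z_{2r}$, numbering the spoke $hv_i$ as $2i$ and the rim edge $v_iv_{i+1}$ as $2i+1$. A *domino* is a pair $\{a,a+1\}$. The dominoes with $a$ even partition $E$, and so do those with $a$ odd. We call these two partitions the *tilings*; they correspond to the two orientations of [3]. For a tiling $M$, a set is *$M$-tiled* if it is a union of dominoes of $M$ and is neither $\emptyset$ nor $E$.

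Let $S$ be the set of spokes. The *code* of a partition $(R,B)$ of $E$ is the symmetric difference $R\triangle S$.

**Lemma 1.** *A partition $(R,B)$ of $E$ is a coloring if and only if its code is $M$-tiled for some tiling $M$.*

*Proof.* Each domino contains exactly one spoke. So the condition on the code says that all dominoes of some tiling are bichromatic and that neither color class equals $S$.

Suppose this holds. By reflection we may assume that the tiling consists of the pairs $\{hv_i,v_iv_{i+1}\}$. Both colors occur on the spokes, since otherwise one class would equal $S$. Thus, in each color, every $v_i$ is joined to $h$ or to $v_{i+1}$, and some $v_i$ is joined to $h$. Each class therefore connects all the vertices. It has $r$ edges, so it is a spanning tree.

Conversely, in a coloring neither class contains a cycle or a cut. In particular, neither equals $S$. Suppose that both tilings have a monochromatic domino. Going around the circle, we find two successive monochromatic dominoes $\{a,a+1\}$ and $\{b,b+1\}$ with $b-a$ odd, where $a<b<a+2r$. The colors alternate from $a+1$ to $b$, so the edges
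$$a,\qquad a+1,\ a+3,\ \dots,\ b,\qquad b+1$$
all have the same color. If $b=a+2r-1$, they include the whole rim or all the spokes. Otherwise, for even $a$ they form a cycle: two spokes and a rim path between them. For odd $a$ they form a cut: two rim edges and the spokes between them. Each of these is impossible. ∎

From now on we identify colorings with their codes. Two colorings $X,Y$ give different colors exactly to the edges of $X\triangle Y$. Since every coloring has $r$ red edges, $X$ and $Y$ differ by one exchange exactly when $|X\triangle Y|=2$.

**Lemma 2.** *If $X$ and $Y$ are both $M$-tiled, there is an exchange sequence from $X$ to $Y$ that uses each edge of $X\triangle Y$ once and uses no other edge.*

*Proof.* Add or remove, one at a time, the dominoes of $M$ on which the current set differs from $Y$. We only have to avoid $\emptyset$ and $E$. If a step would produce $\emptyset$, the current set is a single domino outside $Y$. Add a domino of $Y$ instead; the result is not $E$, as $r\ge3$. A step that would produce $E$ is avoided in the same way, by taking complements. ∎

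## 3. One sequence for each arc

An *arc* is a set of consecutive elements of $\mathbb Z_{2r}$. An arc need not be a coloring, but we can travel between colorings as if we passed through it.

**Lemma 3.** *Let $M,N$ be the two tilings, let $X$ be $M$-tiled, and let $Y$ be $N$-tiled. For every arc $A$ with $3\le|A|\le 2r-3$, there is an exchange sequence $\sigma(A)$ from $X$ to $Y$ in which the number of uses of each edge $e$ is*
$$\mathbf 1[e\in X\triangle A]+\mathbf 1[e\in A\triangle Y].$$

*Proof.* Say that a set *splits* a domino if it contains exactly one of its two edges. The arc $A$ splits exactly two dominoes, one at each end, and they are disjoint.

If such a domino belongs to $M$, then $X$ does not split it, so exactly one of its edges lies in $X\triangle A$. Put that edge in a set $P$. If it belongs to $N$, then likewise exactly one of its edges lies in $A\triangle Y$. Put that edge in a set $Q$. Thus $P$ and $Q$ are disjoint and $|P\cup Q|=2$. Let
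$$X'=A\triangle P,\qquad Y'=A\triangle Q .$$

By construction, $X'$ splits no domino of $M$, and $Y'$ splits no domino of $N$. Each differs from $A$ in at most two edges, so neither is $\emptyset$ or $E$. Hence $X'$ is $M$-tiled and $Y'$ is $N$-tiled.

Go from $X$ to $X'$ by Lemma 2, using the edges of $(X\triangle A)\setminus P$. Go from $X'$ to $Y'$ by one exchange, using $P\cup Q$. Finally, go from $Y'$ to $Y$ by Lemma 2, using the edges of $(A\triangle Y)\setminus Q$. ∎

## 4. Proof of Theorem B

Let $X,Y$ be the two colorings. If they belong to the same tiling, take two copies of the sequence of Lemma 2. Otherwise Lemma 3 applies. Put
$$D=X\triangle Y,\qquad K=E\setminus D,\qquad T(A)=K\cap(X\triangle A).$$
The sequence $\sigma(A)$ uses the edges of $D$ once, the edges of $T(A)$ twice, and no others. Its length is $|D|/2+|T(A)|$, which is at most $r$ exactly when $|T(A)|\le|K|/2$. It therefore suffices to find two arcs of size $r$ whose sets $T(A)$ are disjoint and each have size at most $|K|/2$.

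For $i\in\mathbb Z_{2r}$, let $A_i=\{i,\dots,i+r-1\}$ and $T_i=T(A_i)$. These half circles are allowed in Lemma 3 because $3\le r\le 2r-3$. We have
$$T_{i+r}=K\setminus T_i\qquad\text{and}\qquad |T_i\triangle T_{i+1}|\le2 .$$

If every $T_i$ has size at most $|K|/2$, take $T_0$ and $T_r$. Otherwise, since at least one of $T_0,T_r$ has size at most $|K|/2$, there is an $i$ with
$$|T_i|\le |K|/2<|T_{i+1}| .$$
Then $T_i\subseteq T_{i+1}$, because a set needs at least three changes to grow while losing an element. So $T_i$ and $T_{i+1+r}=K\setminus T_{i+1}$ are disjoint, and both have size at most $|K|/2$. This proves Theorem B, and hence Theorem A. ∎

**Example.** Let $r=3$, $X=\{0,1\}$ and $Y=\{3,4\}$, so that $K=\{2,5\}$. The opposite half circles $\{1,2,3\}$ and $\{4,5,0\}$ are not colorings. They give the sequences
$$\{0,1\}\to\{0,1,2,3\}\to\{1,2,3,4\}\to\{3,4\},$$
$$\{0,1\}\to\{4,5,0,1\}\to\{3,4,5,0\}\to\{3,4\}.$$
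Each uses the edges $0,1,3,4$ once. The first uses $2$ twice and avoids $5$, and the second uses $5$ twice and avoids $2$.

## 5. Proof of Theorem C

By Lemma 2 we may again assume that $X$ and $Y$ belong to different tilings. Keep the notation of Section 4. The sequence $\sigma(A)$ has $w_1$-weight at most $w_1(E)$ exactly when $w_1(T(A))\le w_1(K)/2$. It suffices to find two arcs allowed in Lemma 3 that satisfy this inequality and have disjoint sets $T(A)$. Their sequences together use each edge at most twice, so one of them also has $w_2$-weight at most $w_2(E)$.

If $w_1(T_0)=w_1(K)/2$, take $A_0$ and $A_r$. Otherwise $w_1(T_0)$ and $w_1(T_r)$ lie strictly on opposite sides of $w_1(K)/2$. Move from $A_0$ to $A_r$ by alternately adding an element at the front and deleting one at the back. Some two successive arcs, named $A$ and $A'$ in a suitable order, satisfy
$$w_1(T(A))\le w_1(K)/2<w_1(T(A')).$$
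They differ in one element and $w_1\ge0$, so $T(A)\subseteq T(A')$. Since $T(E\setminus A')=K\setminus T(A')$, the arcs $A$ and $E\setminus A'$ satisfy the inequality and have disjoint sets $T$. Their sizes lie between $r-1$ and $r+1$, so Lemma 3 allows them when $r\ge4$. ∎
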